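\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ringO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Fin}{\mathfrak{Fin}}
\newcommand{\Homol}{\operatorname{H}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Dtwo}{\mathcal{D}_2}
\newcommand{\Dthree}{\mathcal{D}_3}
\newcommand{\Afour}{\mathcal{A}_4}
\newcommand{\EG}{\underline{\mathrm{E}}\Gamma}
\newcommand{\BG}{\underline{\mathrm{B}}\Gamma}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
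\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The equivariant $K$-homology of the Bianchi groups]{A short proof of Rahm's formulae for the \\ equivariant $K$-homology of the Bianchi groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rahm's splitting theorem for the Bredon homology of the Bianchi groups, and of his formulae for its summands and for the equivariant $K$-homology. The proof does not use the classification of the components of the torsion subcomplexes. Its arithmetic input is Dirichlet's unit theorem and an elementary lemma on lattices stable under the quaternion group.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be an imaginary quadratic field with ring of integers $\ringO$. The group $\PSL_2(\ringO)$ is called a \emph{Bianchi group}. Rahm~\cite{Rahm} has expressed its Bredon homology with coefficients in the complex representation ring $R_\C$, and hence its equivariant $K$-homology, through the homology of the orbit space and the numbers of conjugacy classes of finite subgroups. His proof transforms the character tables of the finite subgroups until all induction matrices are block diagonal, and then computes the homology on six types of components of reduced torsion subcomplexes. That the list of types is complete at the prime $2$ is a substantial arithmetic fact. It is deduced in~\cite{BerkoveRahm} from two theorems in Kr\"amer's study of orders in quaternion algebras \cite[S\"atze 8.3 and 8.4]{Kraemer}.

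We prove the same results without any of these steps, by means of three observations.
\begin{itemize}
\item The splitting needs no choice of bases. Its part at a prime $\ell$ is generated by the characters induced from non-trivial irreducible characters of $\ell$-subgroups, so it is compatible with induction by definition.
\item The characters induced from cyclic subgroups span the cellular chain complex of a disjoint union of circles and intervals. This accounts for the whole part at $3$. At $2$ it misses only one copy of $\Z/2$, in degree $0$, for each conjugacy class of Klein four-groups.
\item To solve the resulting extension problem, it is enough to know that at most two classes of Klein four-groups can be linked through common involutions. This consequence of Kr\"amer's theorems has a direct proof of about one page.
\end{itemize}

Several ingredients have precedents. The second observation is an integral version of the decomposition by centralisers in the Chern character of Baum and Connes~\cite{BaumConnes}. The circles and intervals were determined by Perroni and Rahm~\cite{PerroniRahm} in order to compute rational orbifold cohomology. The graph in the proof of Theorem~\ref{two} is Rahm's conjugacy classes graph~\cite{Accessing} with its circles omitted. Studying integral representations on the Bruhat--Tits tree is an established method; see~\cite{AAS}, and~\cite{ArenasBravo} for the quaternion group over dyadic fields. No result of these papers is assumed below.

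\section{Statement of the results}

We write $\EG$ for the classifying space for proper actions of $\Gamma$, and $\BG$ for its orbit space. The chain complexes $\Psi^{(2)}_\bullet$ and $\Psi^{(3)}_\bullet$ are the parts of the Bredon complex due to $2$-torsion and to $3$-torsion; they are defined in Section~\ref{sec:splitting}. All four statements of the present section are due to Rahm~\cite{Rahm}.

\begin{theorem}\label{splitting}
Let $\Gamma$ be any subgroup of a Bianchi group. Then $\Homol^{\Fin}_n(\Gamma;R_\C)$ vanishes for $n>2$, and for all $n$,
\[
\Homol^{\Fin}_n(\Gamma;R_\C)\cong \Homol_n(\BG;\Z)\oplus \Homol_n(\Psi^{(2)}_\bullet)\oplus \Homol_n(\Psi^{(3)}_\bullet).
\]
The summand $\Homol_n(\Psi^{(\ell)}_\bullet)$ is determined by a reduced $\ell$-torsion subcomplex.
\end{theorem}

In the remaining statements, $\Gamma=\PSL_2(\ringO)$ with $K\neq\Q(\sqrt{-1}),\Q(\sqrt{-3})$, as in~\cite{Rahm}. An \emph{$\ell$-dihedral} group $\mathcal{D}_\ell$ is a dihedral group of order $2\ell$, so $\Dtwo$ is the Klein four-group. We count conjugacy classes of subgroups of $\Gamma$ as follows.
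\begin{center}
\begin{tabular}{c|l}
$z_2$ & subgroups of order $2$\\
$o_2$ & subgroups of order $2$ lying in no $2$-dihedral subgroup\\
$d_2$ & $2$-dihedral subgroups, maximal finite or not\\
$o_3$ & subgroups of order $3$ lying in no $3$-dihedral subgroup\\
$\iota_3$ & subgroups of order $3$ lying in some $3$-dihedral subgroup
\end{tabular}
\end{center}

\begin{theorem}\label{two}
We have $\Homol_0(\Psi^{(2)}_\bullet)\cong\Z^{z_2}\oplus(\Z/2)^{d_2/2}$ and $\Homol_1(\Psi^{(2)}_\bullet)\cong\Z^{o_2}$. The other homology groups of $\Psi^{(2)}_\bullet$ vanish.
\end{theorem}

\begin{theorem}\label{three}
We have $\Homol_0(\Psi^{(3)}_\bullet)\cong\Homol_1(\Psi^{(3)}_\bullet)\cong\Z^{2o_3+\iota_3}$. The other homology groups of $\Psi^{(3)}_\bullet$ vanish.
\end{theorem}

\begin{corollary}\label{Khomology}
With $\beta_2$ the second Betti number of $\BG$,
\begin{align*}
K_0^\Gamma(\EG)&\cong\Z\oplus\Z^{\beta_2}\oplus\Z^{z_2}\oplus(\Z/2)^{d_2/2}\oplus\Z^{2o_3+\iota_3},\\
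K_1^\Gamma(\EG)&\cong\Homol_1(\BG;\Z)\oplus\Z^{o_2}\oplus\Z^{2o_3+\iota_3}.
\end{align*}
\end{corollary}

\subsubsection*{Organisation of the paper}
Section~\ref{sec:recalls} collects standard background. Theorem~\ref{splitting} is proved in Section~\ref{sec:splitting}. Section~\ref{sec:arithmetic} treats the conjugacy of $2$-dihedral subgroups, and Section~\ref{sec:formulae} contains the proofs of Theorems~\ref{two} and~\ref{three} and of the corollary.

\section{Recalls about hyperbolic space and the Bredon chain complex}\label{sec:recalls}

For the geometric facts below we refer to~\cite{EGM}. A subgroup $\Gamma$ of $\PSL_2(\ringO)$ acts properly on hyperbolic $3$-space $X$, and each finite subgroup fixes a non-empty convex set. Choose an invariant triangulation in which the stabiliser $\Gamma_\sigma$ of each cell $\sigma$ fixes $\sigma$ pointwise. Then $X$ is a model for $\EG$.

An element $g\ne1$ of finite order is a rotation about its fixed line $X^g$. An element of $\Gamma$ which maps $X^g$ to itself either keeps the direction of this line and commutes with $g$, or reverses the direction and is an involution conjugating $g$ to $g^{-1}$. (Once $g$ is diagonalised, these are the diagonal and the antidiagonal matrices.) The trace of a lift of $g$ lies in $\ringO\cap(-2,2)=\{0,\pm1\}$, so $g$ has order $2$ or $3$. As the finite subgroups of $\Gamma$ embed in $\mathrm{SO}(3)$, they are of the types
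\[
1,\quad \Z/2,\quad \Z/3,\quad \Dtwo,\quad \Dthree,\quad \Afour,
\]
where $\Afour$ is the alternating group. Each of these contains at most one $2$-dihedral subgroup. A $2$-dihedral subgroup fixes exactly one point, so the $2$-dihedral subgroups of $\Gamma$ correspond bijectively to the vertices with stabiliser $\Dtwo$ or $\Afour$.

The quotient of a $2$-sphere by a finite rotation group is a $2$-sphere, so $\BG=\Gamma\backslash X$ is a connected topological $3$-manifold. It is not compact, because it maps onto $\PSL_2(\ringO)\backslash X$, which has cusps. Its homology therefore vanishes above degree $2$ for all coefficients. By the universal coefficient theorem, $\Homol_2(\BG;\Z)$ is torsion-free. For $\Gamma=\PSL_2(\ringO)$, the quotient orbifold is compact apart from finitely many product ends. In this case $\Homol_*(\BG;\Z)$ is finitely generated, and there are finitely many conjugacy classes of finite subgroups.

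The groups $\Homol^{\Fin}_n(\Gamma;R_\C)$ are the homology groups of the \emph{Bredon chain complex}~\cite{MislinValette}
\[
\Psi_n=\bigoplus_{\sigma}R_\C(\Gamma_\sigma),
\]
where $\sigma$ runs through representatives of the orbits of $n$-cells. The differential is the signed sum over the faces of $\sigma$ of induction to the stabiliser of the face, followed by conjugation to its representative. By a \emph{subsystem} we mean a family of additive subgroups $M(G)\subseteq R_\C(G)$, for the finite subgroups $G$ of $\Gamma$, which is preserved by induction and conjugation. Each subsystem defines a subcomplex of $\Psi_\bullet$.

\section{Representation ring splitting}\label{sec:splitting}

For a finite subgroup $G$ of $\Gamma$, let $R^{(1)}(G)\subseteq R_\C(G)$ be the group generated by the regular character. For $\ell\in\{2,3\}$, let $R^{(\ell)}(G)$ be generated by the characters $\Ind_H^G\chi$, where $H$ is an $\ell$-subgroup of $G$ and $\chi$ is a non-trivial irreducible character of $H$. By transitivity of induction, these are three subsystems. We call the corresponding subcomplexes $\Psi^{(1)}_\bullet$, $\Psi^{(2)}_\bullet$ and $\Psi^{(3)}_\bullet$.

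\begin{lemma}\label{lem:split}
For every finite subgroup $G$ of $\Gamma$, we have $R_\C(G)=R^{(1)}(G)\oplus R^{(2)}(G)\oplus R^{(3)}(G)$.
\end{lemma}

\begin{proof}
By Frobenius reciprocity, $\Ind_H^G\chi$ does not contain the trivial character. So if $G$ is an $\ell$-group, then $R^{(\ell)}(G)$ is the span of the non-trivial irreducible characters. The claim follows in this case, because the regular character contains the trivial one exactly once.

For the two remaining groups, it now suffices to induce from one Sylow subgroup for each prime. Let $1,\varepsilon,\varrho$ be the irreducible characters of $\Dthree$, of degrees $1,1,2$. Let $1,\lambda,\bar\lambda,\tau$ be those of $\Afour$, of degrees $1,1,1,3$. We obtain the generators
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
G & R^{(1)}(G) & R^{(2)}(G) & R^{(3)}(G)\\ \hline
\Dthree & 1+\varepsilon+2\varrho & \varepsilon+\varrho & \varrho\\
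\Afour & 1+\lambda+\bar\lambda+3\tau & \tau & \lambda+\tau,\ \ \bar\lambda+\tau
\end{array}
\end{equation}
and each row is a basis of $R_\C(G)$.
\end{proof}

The \emph{$\ell$-torsion subcomplex} consists of the cells whose stabiliser has order divisible by $\ell$. Its quotient is a graph of groups with all edge groups $\Z/\ell$. It is \emph{reduced}~\cite{Accessing,Rahm} by repeating the following move. Take a vertex $v$ at which the inclusions of the edge groups induce isomorphisms on mod $\ell$ cohomology. If $v$ has degree one, cut off its edge. If $v$ has degree two and lies on two distinct edges, merge them.

\begin{proof}[Proof of Theorem~\ref{splitting}]
By Lemma~\ref{lem:split}, $\Psi_\bullet=\Psi^{(1)}_\bullet\oplus\Psi^{(2)}_\bullet\oplus\Psi^{(3)}_\bullet$. Regular characters induce to regular characters, so $\Psi^{(1)}_\bullet$ is the cellular chain complex of $\BG$, which has no homology above degree $2$. For $\ell\in\{2,3\}$, the group $R^{(\ell)}(G)$ is zero unless $\ell$ divides $|G|$. Hence $\Psi^{(\ell)}_\bullet$ is the chain complex of the above graph of groups with coefficients in $R^{(\ell)}$, and lies in degrees $0$ and $1$.

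It remains to see that a move at $v$ preserves its homology. Since $\Homol^1(\Gamma_v;\F_\ell)\cong\F_\ell$, the pair $(\Gamma_v,\ell)$ is $(\Z/\ell,\ell)$, $(\Dthree,2)$ or $(\Afour,3)$. So for an edge $e$ at $v$, induction $R^{(\ell)}(\Gamma_e)\to R^{(\ell)}(\Gamma_v)$ is bijective, by~\eqref{table}. The summand $R^{(\ell)}(\Gamma_e)$ and its image under the differential thus form an acyclic subcomplex. Dividing by it contracts $e$ to its other end, and gives the chain complex of the graph after the move.
\end{proof}

\begin{remark}
Take as bases the entries of~\eqref{table} and, for $\ell$-groups, the non-trivial irreducible characters. Then the induction maps on $R^{(\ell)}$ are exactly the $\ell$-torsion blocks of~\cite{Rahm}. Moreover, the homology of $\Psi^{(\ell)}_\bullet$ is Bredon homology with coefficients in $R^{(\ell)}$, so it does not depend on the model for $\EG$. Hence our summands are those of~\cite{Rahm}. The argument on moves applies unchanged to the two-dimensional model used there.
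\end{remark}

\section{Conjugacy of the $2$-dihedral subgroups}\label{sec:arithmetic}

From now on, $\Gamma=\PSL_2(\ringO)$ and $K\ne\Q(\sqrt{-1}),\Q(\sqrt{-3})$, so $\ringO^\times=\{\pm1\}$. A lift to $\SL_2(\ringO)$ of an involution has square $-1$. Therefore the preimage of a $2$-dihedral subgroup is a quaternion group $\langle\qi,\qj\rangle$, with $\qi^2=\qj^2=-1$ and $\qi\qj=-\qj\qi$.

\begin{lemma}\label{lem:fusion}
If two $2$-dihedral subgroups of $\Gamma$ are conjugate under $\SL_2(K)$, then they are conjugate in $\Gamma$.
\end{lemma}

\begin{proof}
Let $V=gV'g^{-1}$ with $g\in\SL_2(K)$, and let $Q=\langle\qi,\qj\rangle$ be the preimage of $V$. The Hurwitz unit
\[
\omega=\tfrac12(-1+\qi+\qj+\qi\qj)\in\SL_2(K)
\]
normalises $Q$ and satisfies $\omega^2+\omega+1=0$. It thus permutes the set $\mathcal L$ of $Q$-stable lattices in the $\SL_2(K)$-orbit of $\ringO^2$. Both $\ringO^2$ and $g\ringO^2$ belong to $\mathcal L$. It suffices to show that $\langle\omega\rangle$ is transitive on $\mathcal L$: then some $\omega^ng$ stabilises $\ringO^2$, so lies in $\SL_2(\ringO)$, and it conjugates $V'$ to $V$.

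We may assume that $\mathcal L$ has more than one element. Let $L\neq L'$ be any two of them, and let $\p$ be a prime at which their localisations differ, with uniformiser $\varpi$. The two lattices are related by a matrix of determinant $1$. By the elementary divisor theorem, $L_\p$ has a basis $e_1,e_2$ such that $\varpi^{-r}e_1,\varpi^{r}e_2$ is a basis of $L'_\p$, for some $r\geq1$. Let $E\subseteq M_2(K)$ be the ring of matrices mapping each of $L$ and $L'$ into itself. In the basis $e_1,e_2$, the elements of $E$ are $\p$-integral and upper triangular modulo $\varpi^{2r}$. So the upper left entry defines a ring homomorphism
\[
E\longrightarrow\ringO/\p^{2r}.
\]
The target is commutative, while $\qi\qj\qi^{-1}\qj^{-1}=-1$ in $E$. Hence $\p^{2r}$ divides $2$. As $K$ is quadratic, this forces
\[
r=1,\qquad 2\ringO=\p^2,\qquad \ringO/\p=\F_2 .
\]
Since $x^2+x+1$ has no root in $\F_2$, we also get $\omega\notin E$. Thus $\omega$ acts non-trivially on $\mathcal L$, and has an orbit of size $3$.

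On the other hand, the prime $\p$ is the same for all pairs $L\neq L'$. The homothety classes of lattices at $\p$ are the vertices of a tree of valency $|\ringO/\p|+1=3$, in which $L_\p$ and $L'_\p$ have distance $2r=2$ \cite[II.1.1]{Serre}. Vertices of a tree at pairwise distance $2$ have a common neighbour. So $\mathcal L$ has at most $3$ elements, and is a single orbit.
\end{proof}

Call two conjugacy classes of $2$-dihedral subgroups \emph{adjacent} if they have representatives with an involution in common. Call them \emph{linked} if they are joined by a chain of adjacent classes.

\begin{proposition}\label{prop:linked}
A conjugacy class of $2$-dihedral subgroups of $\Gamma$ is linked to at most one other class.
\end{proposition}

\begin{proof}
The field $F=K(\sqrt{-1})$ is totally imaginary of degree $4$. Let $U$ be the group of units of its ring of integers which have norm $1$ over $K$. By Dirichlet's unit theorem, $U$ is finitely generated of rank $1$. For a root of unity $\zeta\in U$, the real number $\zeta+\zeta^{-1}=\operatorname{Tr}_{F/K}\zeta$ lies in $K$, so it is rational, and $\zeta$ has order at most $6$. The torsion subgroup of $U$ is cyclic and contains $\sqrt{-1}$, so it has order $4$. Write
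\[
U=\langle\sqrt{-1}\rangle\times\langle\eta\rangle,\qquad w=1+\eta,\qquad \delta=N_{F/K}(w)\in K^\times .
\]

Suppose that $V$ and $V'$ share an involution, and write their preimages as $\langle\qi,\qj\rangle$ and $\langle\qi,\qj'\rangle$. Identify $F$ with $K[\qi]$, the centraliser of $\qi$ in $M_2(K)$. Then the norm is the determinant, and conjugation by $\qj$ is the non-trivial automorphism of $F/K$. The matrix $\qj'\qj^{-1}\in\SL_2(\ringO)$ commutes with $\qi$, so it belongs to $U$. After multiplying $\qj'$ by a power of $\qi$, we have $\qj'=\eta^n\qj$ for some $n\in\Z$. As in the proof of Hilbert's Theorem~90,
\[
\eta\,\qj\,w=\eta(1+\eta^{-1})\,\qj=w\,\qj,\qquad\text{that is,}\qquad w\,\qj\,w^{-1}=\eta\,\qj .
\]
Hence $V'=w^nVw^{-n}$, with $\det w^n=\delta^n$.

The number $\delta$ does not depend on $V$ and $V'$. So every class linked to that of $V$ has a representative $gVg^{-1}$ with $g\in\GL_2(K)$ and $\det g=\delta^n$ for some $n\in\Z$. Among any three such representatives, two have exponents $n$ of equal parity. These two are conjugate by a matrix whose determinant is a square, and we can rescale that matrix to lie in $\SL_2(K)$. By Lemma~\ref{lem:fusion}, they are conjugate in $\Gamma$.
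\end{proof}

\section{The homology of the parts due to torsion}\label{sec:formulae}

Let $\ell\in\{2,3\}$, and fix a primitive $\ell$-th root of unity $\zeta_\ell$. For an element $g$ of order $\ell$ in a finite subgroup $G$, put
\[
[g]=\Ind_{\langle g\rangle}^G\chi_g ,\qquad\text{where $\chi_g$ is the linear character with }\chi_g(g)=\zeta_\ell .
\]
This depends only on the conjugacy class of $g$ in $G$, and induction takes $[g]$ to $[g]$. So these elements span a subsystem $P^{(\ell)}\subseteq R^{(\ell)}$. Let $\Phi^{(\ell)}_\bullet\subseteq\Psi^{(\ell)}_\bullet$ be its subcomplex.

\begin{lemma}\label{lem:cyclic}
The elements $[g]$, one for each conjugacy class of elements of order $\ell$ in $G$, form a basis of $P^{(\ell)}(G)$. We have $P^{(\ell)}(G)=R^{(\ell)}(G)$, unless $\ell=2$ and $G$ contains a $2$-dihedral group $V=\{1,a,b,c\}$. In that case the index is $2$, and the non-trivial coset contains an element $f_V$ with
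\[
2f_V=[a]+[b]+[c].
\]
\end{lemma}

\begin{proof}
Outside the exceptional case, the $[g]$ are the basis elements of $R^{(\ell)}(G)$ found in the proof of Lemma~\ref{lem:split}. In the exceptional case, let $\xi_a,\xi_b,\xi_c$ be the linear characters of $V$ with kernels $\langle a\rangle,\langle b\rangle,\langle c\rangle$, and put $f_V=\Ind_V^G(\xi_a+\xi_b+\xi_c)$. For $G=V$, the elements $[a]=\xi_b+\xi_c$, $[b]=\xi_a+\xi_c$ and $[c]=\xi_a+\xi_b$ form a basis of the subgroup of elements of even degree in $R^{(2)}(V)$, while $f_V$ has degree $3$. For $G=\Afour$, we get $[a]=[b]=[c]=2\tau$ and $f_V=3\tau$.
\end{proof}

For $g\in\Gamma$ of order $\ell$, let $C(g)$ be its centraliser in $\Gamma$, and put $Y_g=C(g)\backslash X^g$. By Lemma~\ref{lem:cyclic}, the complex $\Phi^{(\ell)}_\bullet$ has a basis indexed by the $\Gamma$-orbits of pairs $(\sigma,g)$, where $g$ has order $\ell$ and $\sigma$ is a cell of $X^g$. The differential takes $(\sigma,g)$ to $(\partial\sigma,g)$. Sorting the pairs by the conjugacy class of $g$, we obtain
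\begin{equation}\label{sectors}
\Homol_n(\Phi^{(\ell)}_\bullet)\cong\bigoplus_{(g)}\Homol_n(Y_g;\Z),
\end{equation}
where the sum runs over the conjugacy classes of elements of order $\ell$ in $\Gamma$.

\begin{lemma}[cf.~\cite{PerroniRahm}]\label{lem:axes}
If $g$ lies in no $2$-dihedral subgroup, then $Y_g$ is a circle. Otherwise $Y_g$ is a compact interval, whose endpoints correspond bijectively to the $C(g)$-conjugacy classes of $2$-dihedral subgroups containing $g$.
\end{lemma}

\begin{proof}
Let $\tilde g\in\SL_2(\ringO)$ be a lift. The algebra $K[\tilde g]$ is isomorphic to $K(\sqrt{-1})$ or $K(\sqrt{-3})$, a quartic field. By Dirichlet's unit theorem, its order $\ringO[\tilde g]$ has a unit of infinite order. The square of this unit has determinant $1$, so $C(g)$ is infinite. Acting properly on the line $X^g$, it therefore acts through an infinite cyclic group of translations or an infinite dihedral group. The quotient is a circle in the first case. In the second it is an interval, whose endpoints are the orbits of centres of reflections.

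If $h\in C(g)$ reflects $X^g$ in a point $x$, then $h$ is an involution and $g=hgh^{-1}=g^{-1}$. So $\langle g,h\rangle$ is the $2$-dihedral subgroup fixing $x$. Conversely, a $2$-dihedral subgroup containing $g$ lies in $C(g)$ and reflects $X^g$ in its fixed point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
By~\eqref{sectors} and Lemma~\ref{lem:axes}, we have $\Homol_1(\Phi^{(2)}_\bullet)\cong\Z^{o_2}$, and $\Homol_0(\Phi^{(2)}_\bullet)=\Z^{z_2}$ is free on the conjugacy classes $[t]$ of involutions of $\Gamma$. Let $\mathcal V$ be the set of the $d_2$ conjugacy classes of $2$-dihedral subgroups. By Lemma~\ref{lem:cyclic}, the quotient $\Psi^{(2)}_\bullet/\Phi^{(2)}_\bullet$ is $(\Z/2)^{\mathcal V}$, placed in degree $0$. The long exact sequence gives $\Homol_1(\Psi^{(2)}_\bullet)\cong\Z^{o_2}$ and
\[
0\longrightarrow\Z^{z_2}\longrightarrow\Homol_0(\Psi^{(2)}_\bullet)\longrightarrow(\Z/2)^{\mathcal V}\longrightarrow0 .
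\]
So $\Homol_0(\Psi^{(2)}_\bullet)$ is finitely generated of rank $z_2$, and only its torsion remains to be found. Each element can be written uniquely as $x=y+\sum_{V\in S}f_V$, with $y\in\Z^{z_2}$ and $S\subseteq\mathcal V$. As $2x\in\Z^{z_2}$, the element $x$ is torsion if and only if $2x=0$. For given $S$, at most one $y$ achieves this, and there is one precisely when
\begin{equation}\label{parity}
\sum_{V\in S}\ \sum_{1\neq t\in V}[t]\equiv0\pmod 2 .
\end{equation}

Form a graph with vertex set $\mathcal V$ whose edges are the intervals $Y_t$ occurring in~\eqref{sectors}, their endpoints being attached as in Lemma~\ref{lem:axes}. Its components are the sets of mutually linked classes. The half-edges correspond to the conjugacy classes of pairs $(t,V)$ with $1\ne t\in V$. Those at $V$ therefore correspond to the orbits of the normaliser of $V$ on its three involutions. This normaliser fixes the fixed point of $V$, so it is $V$ or $\Afour$. There are thus three orbits of size $1$, or one orbit of size $3$.

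Since the orbit sizes are odd, the inner sum in~\eqref{parity} is congruent to the sum of the edges at $V$, with loops counted twice. Hence~\eqref{parity} says that no edge has exactly one end in $S$, that is, $S$ is a union of components. The torsion subgroup is therefore $(\Z/2)^k$, where $k$ is the number of components.

Since every vertex has odd degree, each component has an even number of vertices. By Proposition~\ref{prop:linked}, it has exactly two. So $k=d_2/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
By Lemma~\ref{lem:cyclic}, $\Psi^{(3)}_\bullet=\Phi^{(3)}_\bullet$. By~\eqref{sectors} and Lemma~\ref{lem:axes}, its homology is that of a disjoint union of circles, one for each conjugacy class of elements $g$ of order $3$. An element conjugating $g$ to $g^{-1}$ reverses $X^g$, so it is an involution. Hence $g$ is conjugate to $g^{-1}$ if and only if $g$ lies in a $3$-dihedral subgroup, and there are $2o_3+\iota_3$ circles.
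\end{proof}

\begin{proof}[Proof of Corollary~\ref{Khomology}]
The equivariant Atiyah--Hirzebruch spectral sequence~\cite{MislinValette} converges to $K^\Gamma_{p+q}(\EG)$, with $E^2_{p,q}=\Homol^{\Fin}_p(\Gamma;R_\C)$ for even $q$ and $E^2_{p,q}=0$ for odd $q$. By Theorem~\ref{splitting}, only the columns $0\le p\le2$ occur, so all differentials vanish. This gives $K_1^\Gamma(\EG)\cong\Homol_1^{\Fin}(\Gamma;R_\C)$ and an exact sequence
\[
0\longrightarrow\Homol_0^{\Fin}(\Gamma;R_\C)\longrightarrow K_0^\Gamma(\EG)\longrightarrow\Homol_2(\BG;\Z)\longrightarrow0 .
\]
The sequence splits because $\Homol_2(\BG;\Z)\cong\Z^{\beta_2}$ is free. Now insert Theorems~\ref{splitting}, \ref{two} and~\ref{three}.
\end{proof}

\end{document}
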